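\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}

\title{The optimal growth exponent for squares of normal subsets in finite simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skresanov proved that a nontrivial normal subset $A$ of a finite simple group $G$ of Lie type of rank $r$ satisfies $|A^2|\geq |A|^{1+\epsilon}$ or $G\setminus\{1\}\subseteq A^2$, with $\epsilon$ of order $1/r^2$. We determine the best $\epsilon$ for every $G$, up to a universal factor. It has order $1$ for $\mathrm{P}\Omega^\pm_{2r}(q)$ with $q$ even or $q^r\equiv\pm1\pmod 4$, order $1/r$ for $\PSp_{2r}(q)$ with $q\neq3$, and order $1/r^2$ in all other cases. This decides in which families of groups of Lie type Shalev's conjecture on squares of conjugacy classes holds. Over each fixed field we also decide in which families Pyber's question from the Kourovka notebook has a positive answer.
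\end{abstract}

\section{Introduction}

A subset $A$ of a finite group $G$ is \emph{normal} if it is a union of conjugacy classes, \emph{nontrivial} if it contains a nonidentity element, and \emph{symmetric} if $A=A^{-1}$. Its \emph{density} is $|A|/|G|$. When $G$ is nonabelian simple and $A$ is normal, one expects the square $A^2=\{ab\mid a,b\in A\}$ either to be much larger than $A$ or to fill the group.

For subsets of size at most $|G|^{1-\delta}$, growth was established by Gill, Pyber, Short and Szab\'o~\cite{GPSS}, and very small subsets grow almost quadratically~\cite{LSS}. Large subsets are more delicate. Shalev~\cite[Conjecture~10.3]{Shalev} conjectured that for some universal $\epsilon>0$ every conjugacy class $S$ satisfies
\[ |S^2|\geq\min\{|S|^{1+\epsilon},\,|G|-\delta_S\}, \]
where $\delta_S=0$ if $S$ is symmetric and $\delta_S=1$ otherwise. Keller, Lifshitz, Marmor and Sheinfeld~\cite{KLMS} recently proved this for alternating groups. Sheinfeld~\cite{Sheinfeld} showed that it fails for linear groups, and proved a substitute for $SS^{-1}$ in $\mathrm{PSL}_n(2)$.

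Let $\epsilon(G)$ be the largest $\epsilon\leq1$ such that every nontrivial normal subset $A\subseteq G$ satisfies
\[ |A^2|\geq|A|^{1+\epsilon}\quad\text{or}\quad G\setminus\{1\}\subseteq A^2. \]
Skresanov~\cite[Theorem~3]{Skr} showed that for groups of Lie type $\epsilon(G)$ is bounded below in terms of the rank $r$, and his argument gives $\epsilon(G)\geq c/r^2$. Our main result finds the order of magnitude of $\epsilon(G)$ for all ranks and all fields. In characteristic $2$ we regard groups of type $B_r$ as symplectic.

\begin{theorem}\label{main}
There are universal constants $c,C>0$ such that every finite simple group $G$ of Lie type of rank $r$ over the field of order $q$ satisfies $c\,\epsilon_0\leq\epsilon(G)\leq C\epsilon_0$, where
\[
\epsilon_0=\begin{cases}
1 & \text{if } G=\mathrm{P}\Omega^\pm_{2r}(q),\text{ with $q$ even or } q^r\equiv\pm1 \pmod 4,\\
1/r & \text{if } G=\PSp_{2r}(q),\ q\neq3,\\
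1/r^2 & \text{otherwise.}
\end{cases}
\]
In the first line the two signs agree.
\end{theorem}

Only classical groups of large rank require attention. Such a group has the form $G=L/Z$, where $L$ is $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\Sp(V)$ or $\Omega(V)$ and $Z$ is its center. Throughout, $n=\dim V$, and $I$ is the group of all isometries of $V$ (so $I=\GL(V)$ in the linear case). The \emph{support} $\supp(g)$ of an element of $L$, or of its image in $G$, is the codimension of its largest eigenspace over the algebraic closure.

Our first step shows that the square of a dense normal subset can only miss elements of small support.

\begin{theorem}\label{support}
There is a universal constant $c>0$ such that the following holds for all $s\geq1$. If $A,B$ are normal subsets of density at least $q^{-cs^2}$ in a finite simple classical group over the field of order $q$, then $AB$ contains every element of support at least $s$.
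\end{theorem}

The spectral method of~\cite{Skr}, combined with the character bound of Larsen and Tiep~\cite{LT}, gives this for density $q^{-cs}$. For $s$ proportional to $n$ it follows from~\cite{GLT2,LT}. We need the quadratic exponent in the intermediate range as well. Theorem~\ref{support} yields a family of growth statements whose first member, $s=1$, is Skresanov's theorem for classical groups.

\begin{corollary}\label{interp}
There is a universal constant $c>0$ such that for every nontrivial normal subset $A$ of a finite simple classical group and every $1\leq s\leq n$, either $|A^2|\geq|A|^{1+cs^2/n^2}$ or $A^2$ contains all elements of support at least $s$.
\end{corollary}

What happens to elements of small support depends on the group. Call a classical group $G$ \emph{full} if $L$ contains all scalar matrices of $I$. The full groups are $\mathrm{PSL}_n(q)$ with $q-1\mid n$, $\mathrm{PSU}_n(q)$ with $q+1\mid n$, all symplectic groups, and the orthogonal groups in the first line of Theorem~\ref{main}.

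\begin{theorem}\label{orth}
There is a universal constant $\delta>0$ such that if $G$ is a full orthogonal group and $A$ is a normal subset with $|A|\geq|G|^{1-\delta}$, then $G\setminus\{1\}\subseteq A^2$.
\end{theorem}

\begin{theorem}\label{full}
There is a universal constant $c>0$ with the following property. Let $G$ be a full classical group of rank $r$ over the field of order $q$, and let $A$ be a normal subset of density at least $q^{-cr}$. If $A$ is symmetric, or if $G=\PSp_{2r}(q)$ with $q\neq3$, then $G\setminus\{1\}\subseteq A^2$.
\end{theorem}

The next result shows that the exponent $s^2$ in Theorem~\ref{support} has the right order, that the same is true of the exponent $r$ for symplectic groups, and that $q=3$ is a real exception.

\begin{theorem}\label{examples}
There are universal constants $c,C>0$ such that the following holds for classical groups $G$ of sufficiently large rank.
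\begin{enumerate}[\rm(a)]
\item If $G$ is linear, unitary or not full, and $1\leq s\leq cn$, then $G$ has a normal subset of density at least $q^{-Cs^2}$ whose square misses an element of support at least $s$. If $G$ is not full, the subset can be chosen symmetric.
\item $\PSp_{2r}(3)$ has a normal subset of density at least $c$ whose square misses a transvection.
\item $\PSp_{2r}(q)$ has a symmetric normal subset of density at least $q^{-r-3}$ whose square misses a transvection.
\end{enumerate}
\end{theorem}

Part~(a) rests on the eigenvalue obstruction used for linear groups by Larsen, Shalev and Tiep~\cite{LST} and by Sheinfeld~\cite{Sheinfeld}. Part~(c) adapts Uhlig's observation on irreducible matrices, see~\cite[Section~1]{Sheinfeld}.

\begin{corollary}\label{shalev}
Shalev's conjecture holds for a family of finite simple groups of Lie type if and only if the members of the family other than full orthogonal groups have bounded rank.
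\end{corollary}

Pyber~\cite[20.74~(a)]{Kourovka} asked whether $A^2=G$ for every symmetric normal subset of density greater than $1/\log_2|G|$ in a large enough finite simple group. This is true for alternating groups~\cite{LTalt} and in bounded rank~\cite{Skr}. Sheinfeld~\cite{Sheinfeld} found counterexamples among linear groups over every fixed field with more than two elements. Our results give the dividing line.

\begin{corollary}\label{pyber}
Let $G$ be a finite simple classical group over the field of order~$q$. If $G$ is full and $|G|$ exceeds a universal constant, then every symmetric normal subset $A$ with $|A|>|G|/\log_2|G|$ satisfies $A^2=G$. If $G$ is not full and its rank is large enough in terms of $q$, then this fails for some such $A$.
\end{corollary}

The proof of Theorem~\ref{support} bounds moments of characters of low level, in the spirit of Guralnick, Larsen and Tiep~\cite{GLT1,GLT2} and of the level inequalities in~\cite{EKL}. For Theorem~\ref{orth} we note that a generic element acts like a shift on short Krylov spaces, and we build the required commutators by telescoping. This resembles the displacement trick, see~\cite{BIP}. For Theorem~\ref{full} we show that all normalized characters are almost multiplicative on elements of small support, which reduces the problem to transvections. Exact multiplicativity is classical for infinite-dimensional groups~\cite{Skudlarek}, and approximate formulas for characters of low level were obtained in~\cite{LT2}.

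Section~\ref{sPrelim} collects the results we quote, together with two counting lemmas. Section~\ref{sProofs} contains the proofs, and Section~\ref{sRemarks} lists what remains open.

\section{Preliminaries}\label{sPrelim}

The letters $c,C$ and the constants implied by $O(\cdot)$ are universal, and may change between occurrences. We say that $n$ is \emph{large} if it exceeds a bound depending only on constants already chosen. All estimates, including those written with $o(n)$, are uniform in $q$. The space $V$ is defined over $F=\F_q$, or over $F=\F_{q^2}$ in the unitary case. Conjugacy means conjugacy in $I$ unless stated otherwise. Note that $|I:L|\leq q^2$. We use without further comment that $I$ and $L$ have at most $q^{Cn}$ conjugacy classes~\cite{FG}.

\begin{proposition}[{\cite{Skr}}]\label{skr}
There is $c_0>0$ such that in every finite simple group $G$ of Lie type, the product of two normal subsets of density at least $q^{-c_0}$ contains $G\setminus\{1\}$, and $\epsilon(G)\geq c_0/r^2$.
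\end{proposition}

Indeed, by Gluck's estimates all nontrivial character ratios are at most $R=\min\{19/20,C/\sqrt q\}\leq q^{-c}$. Subsets of density at least $R$ are covered by~\cite[Corollary~1]{Skr}. For the others~\cite[Theorem~1]{Skr} gives $|A^2|\geq|A|/(R+R^2-R^3)\geq q^c|A|$.

\begin{proposition}[{\cite[Proposition~5.2]{GPSS}}]\label{gpss}
For every $\delta>0$ there is $\epsilon>0$ such that every normal subset $A$ of a finite simple group $G$ with $|A|\leq|G|^{1-\delta}$ satisfies $|A^2|\geq|A|^{1+\epsilon}$.
\end{proposition}

\begin{proposition}[{\cite[Section~1]{GLT1}, \cite[Theorem~1.5, Lemma~3.4]{GLT2}, \cite[Theorem~5.5]{LT}}]\label{chars}
Let $n$ be large. There is a character $\Theta$ of $L$ with $|\Theta(x)|\leq2|\ker(x-1)|$ for all $x$, such that every $\chi\in\Irr(L)$ occurs in some power $\Theta^\ell$. The least such $\ell\geq0$, called the level of $\chi$, satisfies $\chi(1)\geq q^{c\ell n}$. Moreover, $|\chi(g)|/\chi(1)\leq\chi(1)^{-c\supp(g)/n}$ for all $g\in L$. Hence, for a universal $c_1>0$,
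\[ |\chi(g)|/\chi(1)\leq q^{-c_1\ell\supp(g)}. \]
\end{proposition}

If $L$ acts on a finite set $Y$ and $\pi:Y\to Y$ is any map, then
\begin{equation}\label{orbits}
\frac1{|L|}\sum_{x\in L}|\{y\in Y\mid xy=\pi(y)\}|\leq\text{the number of $L$-orbits on $Y$},
\end{equation}
because $xy$ is uniformly distributed on the orbit of $y$.

\begin{lemma}\label{moments}
The group $L$ has at most $q^{Ct^2}$ orbits on $V^t$ and on $V^t\times(V^*)^t$. If $p\in F[z]$ is monic of degree $d\geq1$, then the mean of $|\ker p(x)|^t$ over $x\in L$ is at most $q^{Cd^2t^2}$. The proportion of $x\in L$ with $\dim\ker p(x)\geq u$ is at most $q^{Cd^2-u}$, and at most $q^{-cu^2/d^2}$ if $u\geq Cd^2$.
\end{lemma}
\begin{proof}
By Witt's theorem, an $I$-orbit on $V^t$ is determined by the linear relations among the vectors and the values of the forms on them. An element fixes equally many vectors in $V$ and in $V^*$, so the bound for $V^t\times(V^*)^t$ follows by Burnside's lemma. If $v_1,\dots,v_t\in\ker p(x)$, then $x$ acts on the tuple $(x^iv_j)_{0\leq i<d,\,j\leq t}$ through a matrix depending only on $p$ and $t$. Thus~\eqref{orbits} bounds the mean. The last assertions follow from Markov's inequality, with $t=1$ and with $t$ a small multiple of $u/d^2$.
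\end{proof}

For $g\in I$ put $W_g=(1-g)V$ and $\rho(g)=\dim W_g$. If $\supp(g)<n/2$, then the eigenvalue $\lambda$ with the largest eigenspace is a scalar in $I$, and $\supp(g)=\rho(\lambda^{-1}g)$. We call a product $g=g_1\cdots g_t$ \emph{direct} if $\rho(g)=\sum_i\rho(g_i)$.

Suppose that $V$ carries a form $(\cdot|\cdot)$, linear in the first argument. In the orthogonal case this is the polar form of the quadratic form $Q$. The \emph{Wall form} of $g$ is the form on $W_g$ given by $\beta_g((1-g)y,w)=(y|w)$.

\begin{proposition}[{\cite{Wall}, see also~\cite[Chapter~11]{Taylor}}]\label{wall}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The map $g\mapsto(W_g,\beta_g)$ is a bijection from $I$ onto the set of pairs $(W,\beta)$, where $\beta$ is a nondegenerate bilinear (in the unitary case, sesquilinear) form on $W\leq V$ such that
\[ \beta(u,u)=Q(u),\quad \beta(u,w)-\beta(w,u)=(u|w),\quad \beta(u,w)+\overline{\beta(w,u)}=(u|w) \]
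in the orthogonal, symplectic and unitary case, respectively. The vector $(1-g)y$ is the unique $u\in W$ with $\beta(u,w)=(y|w)$ for all $w\in W$.
\item A product $g_1g_2$ is direct if and only if $W_{g_1}\cap W_{g_2}=0$. Direct factorizations $g=g_1g_2$ correspond to decompositions $W_g=W_1\oplus W_2$ with $\beta_g(W_1,W_2)=0$, and then $\beta_{g_i}$ is the restriction of $\beta_g$ to $W_i$.
\item In the orthogonal case with $n\geq5$, the cosets of $\Omega(V)$ in $I$ are classified by the parity of $\rho(g)$ and the square class of $\det\beta_g$. The group $\Omega(V)$ corresponds to even $\rho(g)$ and square determinant.
\end{enumerate}
\end{proposition}

By~(i), for $\theta\in I$ the conjugate $\theta g\theta^{-1}$ depends only on the restriction of $\theta$ to $W_g$. By Witt's theorem, two elements are conjugate if and only if their Wall forms are isometric. Every nondegenerate form of dimension less than $n/2-1$ occurs as a Wall form. By~(ii), every nondegenerate subspace of $W_g$ gives a direct factor of $g$. Finally, $\beta_{g^{-1}}$ is the transpose of $\beta_g$ in the orthogonal case, and minus the transpose in the symplectic case.

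\begin{proposition}[{\cite{Gow}, see also~\cite{DI}}]\label{gow}
For every nondegenerate bilinear form $\beta$ over a field there is a linear map $\iota$ with $\iota^2=1$ and $\beta(\iota u,\iota w)=\beta(w,u)$ for all $u,w$.
\end{proposition}

In particular, every element is conjugate to its inverse if $I$ is orthogonal, or if $I$ is symplectic and $q\not\equiv3\pmod4$.

For the last lemma let $I$ be $\GL(V)$, $\GU(V)$ or $\Sp(V)$. Put $\tau=1/2$ in the symplectic case and $\tau=1$ otherwise. Call a monic $f\in F[z]$ with $f(0)\neq0$ \emph{self-dual} if its multiset of roots is invariant under $\lambda\mapsto\lambda^{-1}$ (symplectic case) or $\lambda\mapsto\lambda^{-q}$ (unitary case). In the linear case we impose no condition. There are at most $2q^{\tau d}$ self-dual polynomials of degree $d$. Let $\omega(f)$ be the number of distinct irreducible factors of $f$. If $\deg f\leq n$, then $4^{\omega(f)}\leq q^{o(n)}$, since $\omega(f)\leq n$ always and $\omega(f)=o(n)$ for bounded $q$.

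Write the characteristic polynomial of $x\in I$ as $f_1f_2$, where $f_1$ is the product of the irreducible factors of multiplicity one. Correspondingly $x=x_1\oplus x_2$ on $V=V_1\oplus V_2$. This sum is orthogonal if there is a form, and $x_1$ is determined up to conjugacy by $f_1$.

\begin{lemma}\label{charpoly}
The proportion of elements of $L$ with a given characteristic polynomial is at most $q^{-\tau n+o(n)}$. The proportion of elements with $\dim V_2\geq D$ is at most $q^{-D/6+o(n)}$.
\end{lemma}
\begin{proof}
The characteristic polynomial $f$ determines the class of the semisimple part. Its centralizer $H$ in $I$ is a product of at most $\omega(f)$ general linear, unitary and symplectic groups. By~\cite[Theorem~15.1]{Steinberg}, $H$ contains $|H|_p^2$ unipotent elements, where $p$ is the characteristic. So the proportion in $I$ is $|H|_p/|H|_{p'}\leq4^{\omega(f)}q^{-\tau n}$, by the order formulas and $\prod_{i\geq1}(1-2^{-i})>1/4$.

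If $\deg f_2\geq D$, then $f$ is divisible by the square of a self-dual polynomial of degree $d\geq D/3$. There are at most $\sum_{d\geq D/3}4q^{\tau(n-d)}$ such $f$.
\end{proof}

\section{Proofs of main results}\label{sProofs}

We freely replace normal subsets of $G$ by their preimages in $L$, which have the same density.

\subsection{Elements of large support}

\noindent\emph{Proof of Theorem~\ref{support}.}
It suffices to prove the theorem with some constant $c_2$ for $s$ exceeding some $s_0$. The remaining values of $s$ are then covered by Proposition~\ref{skr} after decreasing the constant. So we may assume that $n$ is large and $\Lambda=c_2s^2\geq1$.

Let $a_\chi$ and $b_\chi$ be the means of $\chi\in\Irr(L)$ over $A$ and $B$, and let $w_\ell$ be the sum of $|a_\chi|^2$ over the characters of level $\ell\geq1$. We claim that
\begin{equation}\label{level}
w_\ell\leq q^{C\ell\sqrt\Lambda}.
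\end{equation}
By Parseval's identity $w_\ell\leq|L|/|A|\leq q^\Lambda$, so we may assume that $\ell\leq\sqrt\Lambda$ and $w_\ell>0$. Let $f=w_\ell^{-1/2}\sum\overline{a_\chi}\,\chi$, summed over the characters of level $\ell$. The coefficients of $f$ have absolute value at most $1$. Hence the coefficients of $f^k$ are bounded in absolute value by those of $\Theta^{\ell k}$. By Lemma~\ref{moments}, the mean of $|f|^{2k}$ over $L$ is at most that of $|\Theta|^{2\ell k}$, which is at most $q^{C\ell^2k^2}$. The mean of $f$ over $A$ is $w_\ell^{1/2}$, so H\"older's inequality gives
\[ w_\ell^{k}\leq q^{\Lambda+C\ell^2k^2}. \]
Taking $k=\lceil\sqrt\Lambda/\ell\rceil$ proves~\eqref{level}. The same bound holds for $B$.

By the Frobenius formula, $g\in AB$ if $\sum_\chi a_\chi b_\chi\overline{\chi(g)}/\chi(1)\neq0$. The trivial character contributes $1$. If $\supp(g)\geq s$, then by~\eqref{level}, the Cauchy--Schwarz inequality and Proposition~\ref{chars}, the other characters contribute at most
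\[ \sum_{\ell\geq1}q^{\ell s(C\sqrt{c_2}-c_1)} \]
in absolute value. This is less than $1$ if $c_2$ is small and $s_0$ is large. \qed

\begin{lemma}\label{growth}
Let $n$ be large and $2\leq\Lambda\leq n^2$. If a nontrivial normal subset $A\subseteq G$ has density less than $q^{-\Lambda}$, then $|A^2|\geq|A|^{1+c\Lambda/n^2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{moments}, at least half of the elements of $G$ have support at least $n/2$. By Theorem~\ref{support}, there is a universal $\delta>0$ such that $A^2$ contains all of them if $|A|\geq|G|^{1-\delta}$. In that case $|A^2|/|A|\geq q^\Lambda/2\geq|G|^{\Lambda/(2n^2)}$. Otherwise Proposition~\ref{gpss} applies.
\end{proof}

\noindent\emph{Proof of Corollary~\ref{interp}.}
For bounded $s$ use Proposition~\ref{skr}. For large $s$ combine Theorem~\ref{support} with Lemma~\ref{growth}. \qed

\subsection{Orthogonal groups}

Here $I$ is orthogonal, $L=\Omega(V)$ and $n$ is large. The quotient $I/L$ is elementary abelian of order $2$ or $4$. Call $h\in L$ a \emph{shift commutator of type} $\kappa\in I/L$ if there are $w\in I$, $b\in\kappa$, an integer $1\leq k\leq4$ and a subspace $E$ of dimension $\rho(h)/2$ such that the sum $E+wE+\dots+w^kE$ is direct and
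\[ W_b\subseteq E+wE+\dots+w^{k-1}E,\qquad h=(wbw^{-1})b^{-1}. \]
This property is invariant under conjugation.

\begin{lemma}\label{ranktwo}
Every $h\in L$ with $\rho(h)=2$ is a shift commutator of every type.
\end{lemma}
\begin{proof}
Given scalars $c_i$, $|i|\leq k$, let $U$ be a space with basis $e_0,\dots,e_k$ and bilinear form $\gamma(e_i,e_j)=c_{j-i}$. Embed $U$ in $V$ so that $Q(u)=\gamma(u,u)$. By Witt's theorem some $w\in I$ maps $e_i$ to $e_{i+1}$ for all $i<k$. Let $D_j$ be the determinant of $\gamma$ on $j$ consecutive basis vectors, and assume that $D_k\neq0$.

Let $b$ have Wall form $\gamma$ on $W=\langle e_0,\dots,e_{k-1}\rangle$. Then $b'=wbw^{-1}$ has Wall form $\gamma$ on $W'=\langle e_1,\dots,e_k\rangle$. The coset of $b$ is given by the parity of $k$ and the square class of $D_k$. It suffices to make $b^{-1}b'$ conjugate to $h$ with these two data prescribed.

Put $W_1=W\cap W'$. By Proposition~\ref{wall}(i), $by=b'y$ if and only if $(y|\cdot)=\gamma(u,\cdot)$ on $U$ for some $u\in W_1$. Hence $W_{b^{-1}b'}$ is the plane
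\[ P=\{p\in U\mid\gamma(W_1,p)=0\}. \]
As a subspace of $U$, it does not depend on $c_k$ and $c_{-k}$.

Suppose first that $\beta_h$ is not alternating. Its determinant is a square, so $h$ is a product of two reflections in independent vectors $u,u'$ with $Q(u)=Q(u')=a\neq0$. We can give $D_{k-1}$ and $D_k$ any values by taking
\begin{align*}
k=2:&\quad c_0=D_1,\quad c_1=1,\quad c_{-1}=D_1^2-D_2;\\
k=3:&\quad c_0=c_2=0,\quad c_1=1,\quad c_{-1}=-D_2,\quad c_{-2}=D_3.
\end{align*}
Choose $k$ and $D_k$ according to the required type, and let $D_{k-1}=D_k/a$. Then $P$ has a basis $p\in e_0+W_1$, $p'\in e_k+W_1$ with $Q(p)=Q(p')=D_k/D_{k-1}=a$. By Proposition~\ref{wall}(ii), $b^{-1}b'$ is the product of the reflections in $p$ and $p'$. The value $(p|p')$ equals $c_k+c_{-k}$ plus a constant, so we can make it equal to $(u|u')$. Then $b^{-1}b'$ is conjugate to $h$.

Now suppose that $\beta_h$ is alternating. All such elements are conjugate, so we only need $P$ to be totally singular. Take $c_{-i}=c_i$ for $|i|<k$, and
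\begin{align*}
k=3:&\quad (c_0,c_1,c_2)=(a,a,0), && D_2=0,\quad D_3=-a^3;\\
k=4:&\quad (c_0,c_1,c_2,c_3)=(a,a',a,a'+1), && D_3=0,\quad D_4=a'^2-a^2.
\end{align*}
These choices realize all types. Let $u\neq0$ lie in the radical of $W_1$. Since $W$ and $W'$ are nondegenerate, $P\cap W=P\cap W'=\langle u\rangle$. Thus a vector $p\in P\setminus\langle u\rangle$ involves both $e_0$ and $e_k$, and we can choose $c_k+c_{-k}$ so that $Q(p)=0$. Also $Q(u)=0$ and $(u|p)=2\gamma(u,p)=0$, as required.
\end{proof}

\begin{lemma}\label{decomp}
There is a universal constant $t_0$ such that every $g\in L\setminus\{1\}$ is a direct product $h_1\cdots h_t$ of $t\leq t_0$ shift commutators with $\rho(h_1)=2$.
\end{lemma}
\begin{proof}
We first show that every $g\in L\setminus\{1\}$ has a direct factor $h_1\in L$ with $\rho(h_1)=2$. We may assume that $\rho(g)\geq4$, and we need a plane on which $\beta_g$ has nonzero square determinant. If $\beta_g$ is alternating, take a hyperbolic plane. Otherwise choose $u$ with $Q(u)\neq0$. The space $W'=\{w\in W_g\mid\beta_g(u,w)=0\}$ is nondegenerate of odd dimension at least $3$, so $Q$ does not vanish on it. If $Q(u)Q(w)$ is a nonzero square for some $w\in W'$, take $\langle u,w\rangle$. If not, then $q$ is odd and $Q$ has rank $1$ on $W'$, so it vanishes on a hyperplane of $W'$. On this hyperplane $\beta_g$ is alternating, and it is nonzero since the dimension exceeds $\frac12\dim W'$. Again take a hyperbolic plane.

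Let $(W,\beta)$ be the Wall form of $h_1^{-1}g$, and let $\iota$ be as in Proposition~\ref{gow}. The form $\Sigma(u,w)=\beta(u,\iota w)$ is symmetric. Put
\[ P=\ker(\iota-1),\qquad M=\{u\in W\mid\beta(u,P)=0\},\qquad R=P\cap M. \]
We have $\beta(u,w)=\Sigma(u,w)$ if $w\in P$. Since $(\iota+1)W\subseteq P$, we have $\beta(u,w)=-\Sigma(u,w)$ if $u\in M$. So $\beta$ is symmetric on $P$ and on $M$, with radical $R$ in both cases, and $\beta(u,w)=-\beta(w,u)$ for $u\in R$, $w\in W$.

Choose complements $P'$ and $M'$ to $R$ in $P$ and $M$, and let $N$ be the space of all $u$ with $\beta(M',u)=\beta(u,P')=0$. Then $W=M'\oplus N\oplus P'$ gives a direct factorization of $h_1^{-1}g$ into three factors. The space $N$ contains $R$ and has dimension $2\dim R$. So it has a basis, beginning with a basis of $R$, with block Gram matrix
\[ \begin{pmatrix}0&1\\-1&T\end{pmatrix}. \]
By changing this basis we can replace $T$ by any congruent matrix, and add any alternating matrix to $T$. Hence the isometry type of $N$ depends only on the quadratic form with matrix $T$.

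By the classification of symmetric and quadratic forms over $\F_q$, each of $M',N,P'$ is therefore an orthogonal sum of copies of boundedly many forms of dimension at most $4$. So each has the shape $X\perp X\perp Y$ with $\dim Y$ bounded. An element with Wall form $X\perp X$ is a direct product $b'b^{-1}$, where $b'$ has Wall form $X$ and $b$ has the transposed form. By Proposition~\ref{gow}, $b'$ is conjugate to $b$. Thus $b'b^{-1}$ is a shift commutator with $k=1$ and $E=W_b$.

Move the three factors corresponding to the forms $Y$ to the right, which replaces the other factors by conjugates and keeps the product direct. Their product lies in $L$ and has bounded $\rho$. By the first paragraph and Lemma~\ref{ranktwo}, it is a direct product of boundedly many shift commutators.
\end{proof}

Put $D_0=0$, $d_j=2D_{j-1}+1$, $D_j=5d_j$ and $K=D_{t_0}$; from now on $D_j$ has this meaning. Call $x\in L$ \emph{generic} if $\dim\ker p(x)\leq n/10$ for all nonzero polynomials $p$ of degree at most $2K$. Fix a generic $x$. For a subspace $E$ write $E[j]=\sum_{|i|\leq j}x^iE$, and call $E$ \emph{free} if the sum defining $E[K]$ is direct.

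\begin{lemma}\label{extend}
Let $E$ be free with $\dim E[K]\leq n/10$. For every linear functional $\psi$ on $E[K]$ and all scalars $a_0,\dots,a_K$, there is $e\notin E$ such that $E\oplus\langle e\rangle$ is free, $(e|\cdot)=\psi$ on $E[K]$, $Q(e)=a_0$ and $(x^ie|e)=a_i$ for $1\leq i\leq K$.
\end{lemma}
\begin{proof}
The linear conditions define an affine subspace of codimension at most $n/10$. A nontrivial combination $\lambda_0Q(e)+\sum_i\lambda_i(x^ie|e)$ has polar form given by the operator $\lambda_0+\sum_i\lambda_i(x^i+x^{-i})$. Its rank is at least $9n/10$ on $V$, and so at least $7n/10$ on the direction of our subspace. Hence the mean over the affine subspace of a nontrivial additive character of this combination has absolute value at most $q^{-7n/20}$. By Fourier inversion there are at least $q^{9n/10}(q^{-K-1}-q^{-7n/20})$ solutions.

A solution is unsuitable only if $x^{-K}p(x)e\in E[K]$ for some $p\neq0$ of degree at most $2K$. This excludes at most $q^{2K+1+n/5}$ vectors.
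\end{proof}

\begin{lemma}\label{commutator}
Let $x$ be generic, let $\kappa\in I/L$, and let $g\in L$ satisfy $1\leq\rho(g)\leq n/(20K)$. Then $g$ is conjugate to $yxy^{-1}x^{-1}$ for some $y\in\kappa$.
\end{lemma}
\begin{proof}
Write $g=h_1\cdots h_t$ as in Lemma~\ref{decomp}, with $h_j$ of type $\kappa_j$. By Lemma~\ref{ranktwo} we can choose $\kappa_1$ so that $\kappa_1\cdots\kappa_t=\kappa$. Put $g_j=h_1\cdots h_j$. We construct by induction a free subspace $E_j$ of dimension $\rho(g_j)/2$ and an element $y_j\in\kappa_1\cdots\kappa_j$ such that
\[ u_j=y_jxy_j^{-1}x^{-1}\ \text{ is conjugate to }g_j,\qquad W_{u_j}\subseteq E_j[D_j]. \]
We start with $E_0=0$ and $y_0=1$.

For the step, conjugate $g$ and its factors so that $g_{j-1}=u_{j-1}$, and put $W=W_{u_{j-1}}$ and $d=d_j$. Let $h=h_j=(wbw^{-1})b^{-1}$, with $E$ and $k$ as in the definition, and let $f_1,\dots,f_m$ be a basis of $E$. Using Lemma~\ref{extend}, choose $e_1,\dots,e_m$ one at a time so that $E_j=E_{j-1}\oplus\langle e_1,\dots,e_m\rangle$ is free and
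\begin{enumerate}[(a)]
\item $Q(e_a)=Q(f_a)$, and $(x^{id}e_a|e_{a'})=(w^if_a|f_{a'})$ for $|i|\leq k$;
\item $(x^le_a|e_{a'})=0$ if $|l|\leq K$ and $d\nmid l$;
\item $(x^{id}e_a|v)=(w^if_a|v)$ for $v\in W$ and $0\leq i\leq k$.
\end{enumerate}
The conditions in~(c) are consistent: since $W\subseteq E_{j-1}[D_{j-1}]$ and $d>2D_{j-1}$, the subspaces $x^{-id}W$ are independent and lie in $E_{j-1}[K]$.

By~(a) and Witt's theorem, some $\theta\in I$ maps $w^if_a$ to $x^{id}e_a$ for all $a$ and $0\leq i\leq k$. Put $b_l=x^l\theta b\theta^{-1}x^{-l}$. As $x^d\theta$ and $\theta w$ agree on $W_b$, we have
\[ h':=b_db_0^{-1}=\theta h\theta^{-1}. \]
By~(b), the spaces $W_{b_l}$ and $W_{b_{l'}}$ are orthogonal for $0<|l-l'|<d$, so $b_l$ and $b_{l'}$ commute. Therefore $z=b_0b_1\cdots b_{d-1}$ satisfies $xzx^{-1}z^{-1}=h'$. Since $d$ is odd, $z\in\kappa_j$.

The map on $W\oplus W_h$ that is the identity on $W$ and equals $\theta$ on $W_h$ is an isometry by~(c). It is injective because $E_j$ is free. Any extension of it to $V$ conjugates $g_j=u_{j-1}h$ to $u_{j-1}h'$. Finally, put $y_j=z^{-1}y_{j-1}$. Then
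\[ u_j=z^{-1}(u_{j-1}h')z,\qquad W_{u_j}\subseteq W+W_{h'}+W_z\subseteq E_j[D_j], \]
which completes the induction.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{orth}.}
By Proposition~\ref{skr} we may assume that $n$ is large. If $\delta$ is small, then by Theorem~\ref{support} the set $A^2$ contains all elements of support greater than $n/(20K)$, and by Lemma~\ref{moments} the set $A$ contains a generic element $x$. As $G$ is full, every remaining nonidentity element of $G$ has a preimage $g\in L$ with $1\leq\rho(g)\leq n/(20K)$.

Choose $w\in I$ with $wxw^{-1}=x^{-1}$. By Lemma~\ref{commutator}, $g$ is conjugate to $yxy^{-1}x^{-1}$ with $y\in wL$. So $g$ is conjugate to
\[ (w^{-1}y)x(w^{-1}y)^{-1}\cdot x\in A^2. \]
Since $g$ fixes a nondegenerate subspace of large dimension pointwise, its centralizer meets every coset of $L$. Hence its $I$-class is a single $L$-class, and $g\in A^2$. \qed

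\subsection{Symplectic, unitary and linear groups}

Now let $I$ be $\GL(V)$, $\GU(V)$ or $\Sp(V)$, with $n$ large. In the next two lemmas $\varphi=\chi/\chi(1)$ for an arbitrary $\chi\in\Irr(I)$.

\begin{lemma}\label{mult}
If $hk$ is a direct product and $s=\rho(hk)\leq n/10$, then
\[ |\varphi(hk)-\varphi(h)\varphi(k)|\leq q^{Cs^2-n/2}. \]
\end{lemma}
\begin{proof}
By a \emph{frame} of $h$ we mean a basis of $W_h$ if $V$ carries a form. In the linear case we mean a tuple of $\rho(h)$ vectors $v_i$ and $\rho(h)$ functionals $f_i$ with $h=1+\sum v_i\otimes f_i$. Fix frames $u_0$ of $h$ and $v_0$ of $k$. Let $\mathcal X$ and $\mathcal Y$ be their $I$-orbits, inside the $\F_q$-spaces $X$ and $Y$ of all tuples of the same shapes. Each $u\in\mathcal X$ determines a conjugate $h_u$ of $h$, and each $v\in\mathcal Y$ a conjugate $k_v$ of $k$.

By Witt's theorem (or its evident linear analog), such an orbit consists of all linearly independent tuples with given internal pairings. Choosing the entries one at a time shows that $\mathcal X$ and $\mathcal Y$ have density at least $q^{-Cs^2}$.

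Let $m(u,v)$ be the list of all pairings between entries of $u$ and entries of $v$. This is an $\F_q$-bilinear map from $X\times Y$ to a space of size $N\leq q^{s^2}$. Its composition with any nonzero $\F_q$-linear functional has rank at least $n$. So for a nontrivial additive character $\psi$, the matrix $(\psi(m(u,v)))$ has operator norm at most $(|X||Y|q^{-n})^{1/2}$.

In a unitary representation affording $\chi$, the number $H(u,v)=\varphi(h_uk_v)$ is the normalized Hilbert--Schmidt inner product of a unit vector depending on $u$ with a unit vector depending on $v$. Writing $\mathbb E$ for the mean over $\mathcal X\times\mathcal Y$, we get
\[ |\mathbb E[H\psi(m)]|\leq\eta:=q^{Cs^2-n/2}. \]
Also $\mathbb E[H]=\varphi(h)\varphi(k)$. Put $m_0=m(u_0,v_0)$. Fourier inversion, applied to $\chi$ and to the trivial character of $I$, gives
\[ \mathbb E[H\,1_{m=m_0}]=\varphi(h)\varphi(k)/N+O(\eta),\qquad \mathbb E[1_{m=m_0}]=1/N+O(\eta). \]
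The entries of $u$ and $v$ are jointly independent outside a set of pairs of proportion at most $q^{Cs^2-n}$. If they are independent and $m(u,v)=m_0$, then $(u,v)$ lies in the orbit of $(u_0,v_0)$, so $H(u,v)=\varphi(hk)$. The lemma follows on multiplying by $N$.
\end{proof}

Fix a transvection $t\in L$. In the symplectic case let $t_{(a)}$ denote an element with one-dimensional Wall form $\langle a\rangle$, and take $t=t_{(1)}$. In the other two cases all transvections are conjugate, so $\varphi(t)$ is real.

\begin{lemma}\label{reduce}
Let $g\in L$ and $\rho(g)=s=4j+e\leq n/10$, where $1\leq e\leq4$. There are transvections $t_1,\dots,t_e$, independent of $\chi$, such that
\[ \left|\varphi(g)-|\varphi(t)|^{4j}\varphi(t_1)\cdots\varphi(t_e)\right|\leq q^{Cs^2-n/8}. \]
\end{lemma}
\begin{proof}
We write $\approx$ for equality up to an error of the stated size. We first claim that if $\rho(h)=\rho(h')=1$, then some direct product of conjugates of $h$ and $h'$ has a conjugate of $t$ as a direct factor.

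If $V$ carries a form, such a product has Wall form $\left(\begin{smallmatrix}a&0\\m&a'\end{smallmatrix}\right)$, where $m$ can be prescribed. This form takes the value $a+a'+m$ on the sum of the basis vectors, and the claim follows. In the linear case, by varying the mutual pairings of the frames, we can make the product $y$ act on $W_y$ as a nonscalar matrix with determinant $\det(hh')$ and any given trace. This action determines the class of $y$. The same classes therefore arise from $t$ and an element $h''$ with $\rho(h'')=1$ and $\det h''=\det(hh')$.

By Lemma~\ref{mult}, in all cases $\varphi(h)\varphi(h')\approx\varphi(t)\varphi(h'')$, where $\rho(h'')=1$ and $\det h''=\det(hh')$.

In the linear and unitary cases $g$ is a direct product of $s$ elements with $\rho=1$. For $\GL(V)$ this is elementary, and for $\GU(V)$ it holds because a nonzero sesquilinear form has a nonisotropic vector. Since $\det g=1$, we obtain $\varphi(g)\approx\varphi(t)^s$, as required.

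In the symplectic case the relation above reads $\varphi(t_{(a)})\varphi(t_{(a')})\approx\varphi(t)\varphi(t_{(aa')})$. As $t^{-1}$ is conjugate to $t_{(-1)}$, it gives $|\varphi(t)|^4\approx\varphi(t)^4$. The element $g$ is a direct product of transvections and conjugates of an element $\sigma$ with alternating two-dimensional Wall form. It remains to prove that $\varphi(\sigma)\approx\varphi(t)^2$.

Put $\eta=q^{C-n/2}$. Consider the orthogonal sum of an alternating plane with hyperbolic basis $u,u'$ and a line with basis $w$, $\beta(w,w)=1$. It has a triangular basis beginning with $u+w$, $u'-w$, whose diagonal entries are $1,1,1$. Hence
\[ \varphi(\sigma)\varphi(t)=\varphi(t)^3+O(\eta). \]
The Wall form of a direct product of two conjugates of $\sigma$ has an arbitrary off-diagonal block, so we can make it represent $1$. Hence $|\varphi(\sigma)|^2\leq|\varphi(t)|+O(\eta)$. Use the first relation if $|\varphi(t)|\geq\eta^{1/2}$ and the second otherwise. In both cases $\varphi(\sigma)=\varphi(t)^2+O(\eta^{1/4})$.
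\end{proof}

In the symplectic and unitary cases, each class of transvections consists of the maps
\[ t_v:w\mapsto w+a(w|v)v, \]
where $a\neq0$ is fixed and $v$ ranges over the nonzero isotropic vectors. We have
\begin{equation}\label{rankone}
\det(z-xt_v)=\det(z-x)\bigl(1-a((z-x)^{-1}xv\,|\,v)\bigr).
\end{equation}
The next lemma deals with symplectic elements that are not conjugate to their inverses. It is the only place where we need $q\neq3$.

\begin{lemma}\label{flip}
Let $q\equiv3\pmod4$, $q>3$, and let $V=V'\perp U$ be symplectic. Let $x=x'\oplus u\in\Sp(V)$, where $u$ has the single eigenvalue $\lambda=\pm1$. Let $v'\in V'$, and suppose that neither $x'$ nor $y'=x't_{v'}\in\Sp(V')$ has the eigenvalue $\lambda$. Then $xt_{v'+e}$ is conjugate to $y'\oplus u^{-1}$ for some $e\in U$.
\end{lemma}
\begin{proof}
Replacing $x$ by $-x$ if necessary, let $\lambda=1$. By~\cite{Wall}, $u$ is an orthogonal sum of pairs of odd Jordan blocks and nondegenerate even blocks. A block of size $2k$ with generator $w$ is determined by the square class of $(w|(u-1)^{2k-1}w)$, which we call its \emph{sign}. Inversion changes the sign. A pair of odd blocks, or a sum of two even blocks of equal size, is conjugate to its inverse, and we leave such summands untouched. So we may assume that $u$ is a sum of blocks of sizes $2k_1>\dots>2k_m$. Our task is to change all their signs.

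We use the following way of reading off the signs. Let $y=1+N$ be a unipotent isometry of a symplectic space $U$ with an invariant Lagrangian subspace $M$. Suppose that $y$ has Jordan blocks of sizes $k_1>\dots>k_m$ on $U/M$. Let $\xi_1,\dots,\xi_m$ be a basis of its fixed space on $U/M$ with $\xi_j\in N^{k_j-1}(U/M)$. On this fixed space $S_y(\xi,\xi')=(\xi|N\xi')$ is a well-defined symmetric form. \emph{If the leading principal minors $\Delta_j$ of $S_y$ are nonzero, then $y$ is an orthogonal sum of blocks of sizes $2k_j$ with signs $(-1)^{k_j-1}\Delta_j/\Delta_{j-1}$, where $\Delta_0=1$.}

Indeed, $N^{2k_1}=0$, since $M$ is dual to $U/M$. If $N^{k_1-1}w$ represents $\xi_1$, then $(w|N^{2k_1-1}w)=(-1)^{k_1-1}\Delta_1$. So $w$ generates a nondegenerate block $U_1$ of size $2k_1$. As $M$ contains the Lagrangian $N^{k_1}U_1$ of $U_1$, we have $M=(M\cap U_1)\oplus(M\cap U_1^\perp)$. Now apply induction to $U_1^\perp$, where the form is the Schur complement of $\Delta_1$ in $S_y$.

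Returning to $u$, let $M$ be the sum of the invariant Lagrangians of its blocks, and choose $\xi_j$ in the $j$-th block. Then $S_u$ is diagonal, with entries $s_j\neq0$, say. Take $e\in M$ and put $y=xt_{v'+e}$. This element preserves $M$ and $M^\perp=V'\oplus M$. It induces $y'$ on $M^\perp/M$ and $u$ on $V/M^\perp=U/M$. So its generalized $1$-eigenspace $U_y$ has $M$ as a Lagrangian, $U_y/M\cong U/M$, and $y$ acts on $U_y^\perp$ as $y'$.

For $\xi\in U$ with $(u-1)\xi\in M$, put $\tilde\xi=\xi-a(\xi|e)(y'-1)^{-1}x'v'$. Direct substitution gives
\[ (y-1)\tilde\xi=(u-1)\xi+a\gamma(\xi|e)ue\in M, \]
where
\[ \gamma=1-a((y'-1)^{-1}x'v'\,|\,v')=\det(x'-1)/\det(y'-1)\neq0. \]
Thus $\tilde\xi\in U_y$. Since $(\xi|ue)=(\xi|e)$, we get $S_y(\xi,\xi')=S_u(\xi,\xi')+a\gamma(\xi|e)(\xi'|e)$.

The scalars $b_j=(\xi_j|e)$ can be chosen freely. The $j$-th minor of $S_y$ is that of $S_u$ multiplied by $p_j=1+a\gamma\sum_{i\leq j}b_i^2/s_i$. Once $p_{j-1}\neq0$ is fixed, $p_j/p_{j-1}=1+\mu b_j^2$ with $\mu\neq0$. For a nonsquare $\nu$, the conic $1+\mu b^2=\nu z^2$ has at least $q-1>2$ points, and so has one with $z\neq0$. Hence we can make every $p_j/p_{j-1}$ a nonsquare, which changes all the signs.
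\end{proof}

\begin{lemma}\label{transv}
Let $I$ be symplectic or unitary, let $\Lambda=cn$ for a sufficiently small constant $c>0$, and let $n$ be large. Let $A\subseteq L$ be a union of $I$-classes of density at least $q^{-\Lambda}$. Assume that $A$ is symmetric, or that $I$ is symplectic and $q\neq3$. Choose $x\in L$ and $t_1,\dots,t_e$, where $1\leq e\leq4$, independently and uniformly, each $t_i$ from a given class of transvections. Then the probability that $x\in A$ and $xt_1\cdots t_e\in A^{-1}$ is at least $q^{-O(\Lambda)}$, with an implied constant independent of $c$.
\end{lemma}
\begin{proof}
By Lemma~\ref{charpoly}, at least half of the elements of $A$ have $\dim V_2<18\Lambda$. There are at most $q^{O(\Lambda)}$ possibilities for the class of their component $x_2$. So we can fix $x_2$ and find a subset $A_0\subseteq A$ of density at least $q^{-O(\Lambda)}$ consisting of the conjugates of elements $x_f\oplus x_2$, $f\in\mathcal F$. Here $x_f$ acts on $V_1$ with characteristic polynomial $f$. The members of $\mathcal F$ are squarefree self-dual polynomials of degree $n_1=\dim V_1=n-O(\Lambda)$, and they have the same constant term. By Lemma~\ref{charpoly}, $|\mathcal F|\geq q^{\tau n-O(\Lambda)}$.

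Fix $f\in\mathcal F$. At most $2^{\omega(f)+1}q^{\tau(n-D)}$ self-dual polynomials of degree $n_1$ have a common divisor of degree at least $D$ with $f$. So for a suitable $D=O(\Lambda)$, at least half of the $\tilde f\in\mathcal F$ satisfy $\deg\gcd(f,\tilde f)<D$. We claim that for each of them there are at least $q^{\tau n-O(\Lambda)}$ isotropic vectors $v\in V_1$ such that $x_ft_v$ has characteristic polynomial $\tilde f$.

Let $\mathcal E=F[x_f]$, so that $V_1=\mathcal Ev_0$ for some $v_0$. Let $b\mapsto\bar b$ be the adjoint involution of $\mathcal E$. Its fixed algebra $\mathcal E^+$ has dimension $\tau n_1$ over $\F_q$ and is a product of fields $\F_{q^d}$. Over each of these fields, $\mathcal E$ is either a quadratic extension or a product of two copies. So the norm $b\mapsto b\bar b$ maps onto $\mathcal E^+$, and a nonzero element of $\F_{q^d}$ has at least $q^d-1$ preimages.

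By~\eqref{rankone}, for $v=bv_0$ the characteristic polynomial of $x_ft_v$ is $f+\Phi(b\bar b)$, where
\[ \Phi(u)=-af(z)\,((z-x_f)^{-1}x_fuv_0\,|\,v_0) \]
is $\F_q$-linear in $u\in\mathcal E^+$. Diagonalizing $x_f$ shows that $\Phi(u)$ vanishes at a root of $f$ exactly when $u$, viewed as a polynomial in $x_f$, does. In particular $\Phi$ is injective.

The vector $v$ is isotropic if and only if $u=b\bar b$ satisfies $(uv_0|v_0)=0$. The number of such $u$ is $q^{n_1/2}$ in the symplectic case and $q^{n_1-1}$ in the unitary case. This is also the number of self-dual polynomials of degree $n_1$ with constant term $f(0)$. Hence $\tilde f=f+\Phi(u)$ for one of these $u$. It vanishes at fewer than $D$ roots of $f$, so it has at least $2^{-\omega(f)}q^{\tau(n_1-D)}$ preimages under the norm. This proves the claim.

Since $|V|=q^{2\tau n}$, summing over $\tilde f$ shows that a random transvection takes any given element of $A_0$ into $A_0$ with probability at least $q^{-O(\Lambda)}$. This proves the lemma for symmetric $A$, and hence also for symplectic groups with $q\not\equiv3\pmod4$.

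In the remaining case we modify the last step. Write $x_2=x_0\oplus u_+\oplus u_-$, where $u_\pm$ has the single eigenvalue $\pm1$ and $x_0$ has neither. The polynomials in $\mathcal F$ do not vanish at $\pm1$, because these eigenvalues have even multiplicity. For each $v$ counted above, two applications of Lemma~\ref{flip} give $v_2\in V_2$ such that $(x_f\oplus x_2)t_{v+v_2}$ is conjugate to
\[ x_{\tilde f}\oplus x_0\oplus u_+^{-1}\oplus u_-^{-1}. \]
Symplectic elements without eigenvalues $\pm1$ are conjugate to their inverses~\cite{Wall}, so this element lies in $A_0^{-1}$. Distinct vectors $v$ give distinct vectors $v+v_2$, and the same bound follows.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{full}.}
By Proposition~\ref{skr} and Theorem~\ref{orth}, we may assume that $n$ is large and $G$ is not orthogonal. Discard from $A$ the elements with $V_1=0$. By Lemma~\ref{charpoly} this loses at most half of $A$, and it preserves symmetry. The centralizer in $I$ of each remaining element contains elements of every possible determinant, so now $A$ is a union of $I$-classes. Let $\alpha$ be its density in $L$.

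Fix $c_3>0$ so small that the error in Lemma~\ref{reduce} is at most $q^{-n/16}$ for $s^2\leq c_3n$. If $c$ is small, then by Theorem~\ref{support} the set $A^2$ contains all elements of support greater than $\sqrt{c_3n}$. Since $G$ is full, it remains to show that $g^{-1}\in A^2$ whenever $g\in L$ and $1\leq s=\rho(g)\leq\sqrt{c_3n}$.

For $h\in L$ and a class function $H$ on $I$, let $(T_hH)(x)$ be the mean of $H(xy)$ over the conjugates $y$ of $h$. The eigenvalues of $T_h$ are the numbers $\varphi(h)$, and $T_h$ preserves the functions supported on $L$. Let $[\cdot,\cdot]$ be the usual inner product on $L$. It suffices to prove that $[T_g1_{A^{-1}},1_A]>0$. By Lemma~\ref{reduce},
\[ [T_g1_{A^{-1}},1_A]\geq[T_{t_1}\cdots T_{t_e}S1_{A^{-1}},S1_A]-q^{-n/16},\qquad S=(T_tT_{t^{-1}})^j. \]
We show that the first term on the right is at least $q^{-O(cn)}$, which is enough if $c$ is small.

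In the linear case $A$ is symmetric and this term is $[T_t^s1_A,1_A]$. The mean of $\varphi$ over any subgroup is nonnegative. Taking a subgroup of order $q^{n-1}$ whose nonidentity elements are transvections gives $\varphi(t)\geq-2q^{1-n}$. Therefore $[T_t^s1_A,1_A]\geq\alpha^2-2q^{1-n}$.

In the other cases put $H=S1_A$. Then $0\leq H\leq1$, the mean of $H$ on $L$ is $\alpha$, and $(S1_{A^{-1}})(x)=H(x^{-1})$. The set $A'=\{x\mid H(x)\geq\alpha/2\}$ has density at least $\alpha/2$, and it is symmetric if $A$ is. By Lemma~\ref{transv} applied to $A'$, our term is at least $(\alpha/2)^2q^{-O(cn)}$. \qed

\subsection{Examples and the optimal exponent}

\begin{lemma}\label{density}
Let $V=V_0\oplus V_1$, the sum being orthogonal if there is a form, with $1\leq m=\dim V_0\leq n/2$ and $n$ large. Let $x_0\oplus1\in L$, and let $X$ be a normal subset of density at least $1/2$ in the group $L_1$ of the same kind as $L$ on $V_1$. Then the $L$-conjugates of the elements $x_0\oplus x_1$, $x_1\in X$, form a set of density at least $q^{-Cm^2}$.
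\end{lemma}
\begin{proof}
Let $u_0\in V^m\times(V^*)^m$ consist of a basis of $V_0$ and the dual functionals vanishing on $V_1$. Its stabilizer in $L$ is $L_1$. Let $N(x)$ be the number of tuples $yu_0$, $y\in L$, such that $y^{-1}xy\in x_0\oplus X$. The mean of $N$ is $|X|/|L_1|\geq1/2$. The element $x$ acts on each of these tuples through the same matrix, so the mean of $N^2$ is at most $q^{Cm^2}$ by~\eqref{orbits} and Lemma~\ref{moments}. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{examples}.}
Let $d(x,\nu)$ be the dimension of the $\nu$-eigenspace of $x$ over the algebraic closure. We identify $Z$ with a group of scalars.

(a) We choose two scalars $\lambda,\mu$ and put $Y=\lambda\mu^{-1}Z\cup\lambda^{-1}\mu^{-1}Z$. If $G$ is not full, let $\lambda$ be a scalar in $I\setminus L$ and let $\mu=1$. If $G$ is full, and so linear or unitary, let $\lambda=1$. In that case let $\mu$ have order a primitive prime divisor of $q^5-1$ or $q^{10}-1$, respectively. Then $\mathrm{SL}_5(q)$, respectively $\mathrm{SU}_5(q)$, contains an element whose eigenvalues are the five $F$-conjugates of $\mu$. None of them lies in $Y$, because the order of $\mu$ does not divide $|Z|$ and $|F|$ has odd order modulo it.

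For a large constant $k$ put
\[ A_0=\{x\in L\mid d(x,\mu)\geq k+s+2,\ \ d(x,\nu)\leq k\text{ for all }\nu\in Y\}, \]
and let $A=ZA_0$. This set is symmetric if $\mu=1$. Apply Lemma~\ref{density} with $x_0$ an identity matrix or a sum of copies of the above element, of dimension $O(s)$, and with $X$ defined by $d(x_1,\nu)\leq k$ for $\nu\in Y$. Since $|Y|\leq2(q+1)$, Lemma~\ref{moments} shows that $X$ has density at least $1/2$. So $A$ has density at least $q^{-Cs^2}$.

There is $g\in L$ with $\rho(\lambda^{-1}g)\in\{s,s+1\}$, and its support is at least $s$. Suppose that $g=zxy$ with $z\in Z$ and $x,y\in A_0$. Then $y-\lambda z^{-1}x^{-1}$ has rank at most $s+1$. Restricting to the $\mu$-eigenspace of $y$ gives $d(x,\lambda\mu^{-1}z^{-1})>k$, a contradiction.

(b) Over $\F_3$ the determinant of a bilinear form is a well-defined scalar. For $\delta=\pm1$, let $A_0$ be the set of $x\in L$ such that $\ker(x-1)$ is a line $\langle w\rangle$ and
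\[ \beta_x(w,w)=1,\qquad\det\beta_x=\delta,\qquad d(x,-1)\geq3. \]
Note that $w\in W_x=w^\perp$. A random symplectic element fixes one nonzero vector on average, so at least half of the elements have no eigenvalue $1$. Apply Lemma~\ref{density} to this set $X$, with $x_0$ the sum of $t_{(1)}\in\Sp_2(3)$ and $-1\in\Sp_4(3)$. It shows that for some $\delta$ the density of $A_0$ is at least $c$. Put $A=\pm A_0$.

Suppose that $xy=\pm t_v$ with $x,y\in A_0$, where $t_v$ has parameter $a$. The minus sign is impossible, as it would give $d(x,1)\geq d(y,-1)-1\geq2$. So $y=x't_v$ with $x'=x^{-1}$. Let $(W,\beta)$ be the Wall form of $x'$, and let $w$ span its fixed space. Then $\beta(w,w)=-1$, and $\det\beta=-\delta$ because $\dim W$ is odd. The product $x't_v$ is not direct, so $v\in W$ and $W_y=W$.

Define $\phi:W\to W$ by $\phi(u)=u-a\beta(u,v)x'v$. Then $1-y=\phi\circ(1-x')$, so $\beta_y(\phi u,u')=\beta(u,u')$. Comparing determinants gives $\det\phi=-1$, and hence $\phi^{-1}w=w-a\beta(w,v)x'v$. Also $\beta(x'v,w)=\beta(v,w)=\beta(w,v)$. Therefore
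\[ 1=\beta_y(w,w)=\beta(\phi^{-1}w,w)=-1-a\beta(w,v)^2. \]
In $\F_3$ this forces $a=1$. So the transvections with $a=-1$ do not lie in $A^2$.

(c) Let $x=1\oplus x_1$, where $1$ acts on a nondegenerate plane and $x_1\in\Sp_{2r-2}(q)$ is irreducible. Let $A$ be the set of conjugates of $\pm x$. It is symmetric, and its density is at least $1/(|\Sp_2(q)|(q^{r-1}+1))\geq q^{-r-3}$. If $A^2$ contains a transvection, then some $xt_v$ is conjugate to $\pm x$. Since $xt_v$ has a nonzero fixed vector, it must be conjugate to $x$. By~\eqref{rankone}, $(x^iv|v)=0$ for all $i$. So the component of $v$ in the space of $x_1$ generates a totally isotropic invariant subspace, and is therefore zero. But then $xt_v$ is not semisimple, a contradiction. \qed
\medskip

\noindent\emph{Proof of Theorem~\ref{main}.}
Proposition~\ref{skr} gives $c_0/r^2\leq\epsilon(G)\leq1$. This settles bounded rank and the lower bound in the third case. The other two lower bounds follow from Lemma~\ref{growth}, combined with Theorem~\ref{orth} (where $\Lambda=cn^2$) and Theorem~\ref{full} (where $\Lambda=cn$).

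Conversely, suppose that a normal subset $A$ of density at least $q^{-\Lambda}$, with $\Lambda=O(r)$, has a square missing a nonidentity element. Then $|A|^{1+\epsilon(G)}\leq|G|$, so $\epsilon(G)=O(\Lambda/r^2)$. Theorem~\ref{examples} supplies such subsets with $\Lambda=O(r)$ in the second case and $\Lambda=O(1)$ in the third. \qed
\medskip

\noindent\emph{Proof of Corollary~\ref{shalev}.}
The condition is sufficient by Theorem~\ref{main}. In a classical group of large rank which is not full orthogonal, the subset given by Theorem~\ref{examples} (with $s=1$ in part~(a)) contains a class $S$ of size at least $|G|^{1-O(1/r)}$. Its square misses a nontrivial conjugacy class. For fixed $\epsilon$ and large $r$ this violates Shalev's inequality. \qed
\medskip

\noindent\emph{Proof of Corollary~\ref{pyber}.}
If $|G|$ is large, then $q^{-cr}<1/\log_2|G|$. As $1\in A^2$ for nonempty symmetric $A$, the first claim follows from Theorem~\ref{full}. The second follows from Theorem~\ref{examples}(a) with $s=1$. \qed

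\section{Final remarks}\label{sRemarks}

The proof of Theorem~\ref{orth} uses fullness only to remove a scalar. It therefore applies to the other orthogonal groups of large rank as well. There the square of a normal subset of size at least $|G|^{1-\delta}$ contains every nonidentity element, except possibly those whose $(-1)$-eigenspace has dimension greater than $n/2$. Theorem~\ref{examples}(a) shows that such exceptions occur.

We have not determined the best constants in Theorems~\ref{main} and~\ref{support}. Ours are very small, as they depend on the constant in~\cite{LT}.

Two questions about symmetric subsets also remain. First, for full linear and unitary groups we do not know whether the threshold $q^{-cr}$ in Theorem~\ref{full} has the right order in every dimension. Second, for groups that are not full, our results do not settle Pyber's question when $q$ grows like a small power of $r$. By Proposition~\ref{skr} and Theorem~\ref{examples}(a), the answer is positive for $q\geq r^C$ and negative for $q\leq r^c$, once $r$ is large. The exponent at which it changes is unknown to us.

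\begin{thebibliography}{99}

\bibitem{BIP} D.~Burago, S.~Ivanov, L.~Polterovich, Conjugation-invariant norms on groups of geometric origin, Adv. Stud. Pure Math. 52 (2008), 221--250.

\bibitem{DI} D.\v{Z}.~Djokovi\'c, Kh.D.~Ikramov, A square matrix is congruent to its transpose, J. Algebra 257 (2002), 97--105.

\bibitem{EKL} S.~Evra, G.~Kindler, N.~Lifshitz, Polynomial Bogolyubov for special linear groups via tensor rank, preprint, 2024.

\bibitem{FG} J.~Fulman, R.~Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, Trans. Amer. Math. Soc. 364 (2012), 3023--3070.

\bibitem{GPSS} N.~Gill, L.~Pyber, I.~Short, E.~Szab\'o, On the product decomposition conjecture for finite simple groups, Groups Geom. Dyn. 7 (2013), 867--882.

\bibitem{Gow} R.~Gow, The equivalence of an invertible matrix to its transpose, Linear and Multilinear Algebra 8 (1980), 329--336.

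\bibitem{GLT1} R.M.~Guralnick, M.~Larsen, P.H.~Tiep, Character levels and character bounds, Forum Math. Pi 8 (2020), e2.

\bibitem{GLT2} R.M.~Guralnick, M.~Larsen, P.H.~Tiep, Character levels and character bounds.~II, arXiv:1904.08070.

\bibitem{KLMS} N.~Keller, N.~Lifshitz, A.~Marmor, O.~Sheinfeld, The robust Thompson's conjecture for alternating groups, arXiv:2609.31453.

\bibitem{Kourovka} E.I.~Khukhro, V.D.~Mazurov (eds.), Unsolved problems in group theory. The Kourovka notebook, 21st ed., Novosibirsk, 2026.

\bibitem{LST} M.~Larsen, A.~Shalev, P.H.~Tiep, Products of normal subsets, Trans. Amer. Math. Soc. 377 (2024), 863--885.

\bibitem{LTalt} M.~Larsen, P.H.~Tiep, Squares of conjugacy classes in alternating groups, preprint, 2023.

\bibitem{LT} M.~Larsen, P.H.~Tiep, Uniform character bounds for finite classical groups, Ann. of Math. 200 (2024), 1--70.

\bibitem{LT2} M.~Larsen, P.H.~Tiep, Character estimates for finite classical groups and the asymptotic Thompson conjecture, arXiv:2403.09047.

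\bibitem{LSS} M.W.~Liebeck, G.~Schul, A.~Shalev, Rapid growth in finite simple groups, Trans. Amer. Math. Soc. 369 (2017), 8765--8779.

\bibitem{Shalev} A.~Shalev, Word maps, conjugacy classes, and a noncommutative Waring-type theorem, Ann. of Math. 170 (2009), 1383--1416.

\bibitem{Sheinfeld} O.~Sheinfeld, On Shalev's quantitative version of Thompson's conjecture, arXiv:2609.22004.

\bibitem{Skr} S.V.~Skresanov, Expanders and growth of normal subsets in finite simple groups of Lie type, Bull. Lond. Math. Soc. 57 (2025), 3429--3440. Numbering follows arXiv:2406.12506.

\bibitem{Skudlarek} H.-L.~Skudlarek, Die unzerlegbaren Charaktere einiger diskreter Gruppen, Math. Ann. 223 (1976), 213--231.

\bibitem{Steinberg} R.~Steinberg, Endomorphisms of linear algebraic groups, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{Taylor} D.E.~Taylor, The geometry of the classical groups, Heldermann, Berlin, 1992.

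\bibitem{Wall} G.E.~Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, J. Austral. Math. Soc. 3 (1963), 1--62.

\end{thebibliography}

\end{document}
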